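\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Bl}{\mathsf{Bl}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Tev}{\mathsf{Tev}}
\newcommand{\wtQ}{\widetilde{Q}}
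\newcommand{\whQ}{\widehat{Q}}
\newcommand{\whInc}{\widehat{\Inc}}
\newcommand{\bare}{\overline{e}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\title[Complete quasimaps count curves on $\Bl_q(\P^2)$]{A short proof that complete quasimaps count curves on $\Bl_q(\P^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cela and Lian proved that general incidence loci on the space of complete quasimaps to $X=\Bl_q(\P^2)$ have no excess intersection, so that the geometric Tevelev degrees of $X$ are intersection numbers. We give a short, self-contained proof. A complete quasimap has an inverse matrix, which forces the points where it is indeterminate to lie over a single point of $X$, apart from base-points of its linear series. One dimension count then handles the entire boundary. The Brill-Noether input is proven directly, in a stronger form: every non-degenerate map from a general curve to $X$, or to a blow-up of $X$ at one point, is unobstructed.
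\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Counting curves}

Let $X=\Bl_q(\P^2)$, and let $\beta=d\sH-k\sE$, with $d\ge k\ge0$, be the class of a plane curve of degree $d$ passing $k$ times through $q$. The enumerative problem behind this paper is the following.

\begin{question}\label{q:main}
Given a general pointed curve $(C,p_1,\ldots,p_n)$ of genus $g$ and general points $x_1,\ldots,x_n\in X$, how many maps $f:C\to X$ in class $\beta$ send each $p_i$ to $x_i$?
\end{question}

Maps from $C$ in class $\beta$ are expected to depend on
\[
N=3d-k-2g+2
\]
parameters, so one asks the question when $N=2n$. The answer is the degree of the forgetful map $\tau:\cM_{g,n}(X,\beta)\to\cM_{g,n}\times X^n$. It is called the \emph{geometric Tevelev degree} $\Tev^X_{g,n,\beta}$, a name going back to \cite{cps}.

On the usual compactifications of the space of maps, the conditions $f(p_i)=x_i$ may have additional solutions in the boundary. For the target $\P^r$, Lian \cite{lian} removed these by passing to complete collineations. Cela and Lian \cite{cl} extended the construction to blow-ups of $\P^r$ along linear spaces. Their space $\wtQ=\wtQ_\beta(C,X)$ of \emph{complete quasimaps} compactifies the space $\cM^\circ$ of \emph{non-degenerate} maps, those whose image in $\P^2$ lies in no line. It carries incidence loci $\Inc(p,\Lambda)$ extending the conditions $f(p)\in\Lambda$. We recall the definitions in \S\ref{sec:moduli}.

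\subsection{Tevelev degrees as intersection numbers}

We give a new proof of the main theorem of \cite{cl}.

\begin{theorem}[{\cite[Theorem 1.2.4]{cl}}]\label{thm:tev}
Let $C$ be a general curve of genus $g$. If $N=2n$ and $n\ge3$, then
\[
\Tev^X_{g,n,\beta}=\int_{\wtQ}[\Inc(p,x)]^n.
\]
\end{theorem}

As in \cite{cl}, this is deduced from a transversality statement with no numerical hypotheses.

\begin{theorem}[{cf.\ \cite[Theorem 4.3.1]{cl}}]\label{thm:main}
Let $C$ be a general curve of genus $g$, let $n\ge0$, and let $p_1,\ldots,p_n\in C$ be general points. Let each of $\Lambda_1,\ldots,\Lambda_n\subset X$ be a general point, or a general line of class $\sH$ or $\sH-\sE$, and put $c=\sum_i\codim\Lambda_i$. Then
\[
I=\bigcap_{i=1}^n\Inc(p_i,\Lambda_i)\subset\wtQ
\]
is pure of dimension $N-c$, and $I\cap\cM^\circ$ is smooth and dense in $I$.
\end{theorem}

The case $n=0$ says that $\wtQ$ is pure of dimension $N$, so $I$ has the expected codimension. The case $n=1$ says that $\Inc(p,\Lambda)$, which is defined as a proper transform, is also the closure of the locus of non-degenerate maps with $f(p)\in\Lambda$. We assume neither fact. Theorem \ref{thm:main} is slightly stronger than the statement in \cite{cl}, which gives generic smoothness.

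\subsection{Inverse matrices and Brill-Noether theory}

The only earlier proof we know is the original one. It obtains the dimension of $\wtQ$ from Farkas's theorem on secant divisors \cite{farkas}, computes the normal bundle of the blow-up center, and describes the incidence loci along the exceptional divisor. It then removes base-points by induction and treats seven strata in three cases. Two of the cases require auxiliary moduli spaces, whose dimensions come from the Brill-Noether theorem for surfaces of \cite{cl_surfaces}.

The present proof rests on one observation. A non-degenerate map is a linear series together with an invertible $3\times3$ matrix, and the blow-up defining $\wtQ$ is exactly the one that makes the \emph{inverse} matrix everywhere defined up to scale. The condition $f(p)=x$ can therefore be read backwards: the inverse sends $x$ to the image of $p$ under the linear series. Excess intersections are caused by points $p$ at which the incidence equations hold for every $x$. If such a point is not a base-point of the linear series, then the backwards equation determines its image, independently of $p$ (Lemma \ref{lem:indeterminate}).

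Passing $m$ times through a given point of $X$ imposes $m$ conditions on a map. It follows that boundary points with $m$ bad points $p$ have codimension at least $m+1$ (Proposition \ref{prop:key}), and this gives the theorem. We need no normal bundle, no description or stratification of the exceptional divisor, and no induction on $\beta$. From \cite{cl} we take only definitions, and we use no result of \cite{farkas} or \cite{cl_surfaces}.

Several ideas are borrowed. Letting the $p_i$ and $\Lambda_i$ vary, twisting down base-points, and controlling multiple points on a further blow-up of $X$ all come from \cite{cl}. That a complete collineation remembers the minors of a matrix is classical \cite{vainsencher,thaddeus}. Our proof of the Brill-Noether input, Proposition \ref{prop:petri}, adapts the normal sheaf method that Arbarello and Cornalba \cite{ac} applied to Petri's conjecture, and it separates multiple covers from birational maps as in \cite{cl_surfaces}. It also answers the smoothness question \cite[Question 1.7]{cl_surfaces} for the three surfaces that occur here; see also \cite[Remark 1.0.5]{cl_existence}. We make no claim about the conjecture of \cite{cl} in higher dimension.

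The moduli spaces are recalled in \S\ref{sec:moduli}, the inverse matrix is studied in \S\ref{sec:set}, and the theorems are proven in \S\ref{sec:transversality}.

\subsection{Conventions}

We work over $\C$, and $\P(-)$ parametrizes lines. A scheme of pure dimension may be empty, and a locus of negative dimension is empty. All loci whose dimensions we estimate are constructible. Besides generic smoothness and the Riemann-Roch and Riemann-Hurwitz formulas, we use the following standard facts.

\begin{itemize}
\item[(D)] Let $f:C\to Y$ be a map to a smooth, projective variety. If $H^1(f^*T_Y)=0$, then the space of maps $C\to Y$ is smooth of dimension $\chi(f^*T_Y)$ at $f$. If $f$ extends over the first-order deformation of $C$ given by $\xi\in H^1(T_C)$, then $df(\xi)=0$ in $H^1(f^*T_Y)$. See \cite[\S3.4]{sernesi}.
\item[(K)] Given a map from a smooth variety to a product of projective spaces, the pre-image of a product of general linear spaces is smooth of the expected codimension \cite{kleiman}.
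\item[(I)] In a smooth variety, each component of an intersection of subvarieties has codimension at most the sum of their codimensions. If equality holds and the intersection is generically reduced along the component, then its multiplicity is $1$. See \cite[\S8.2]{fulton}.
\end{itemize}

\section{Moduli spaces}\label{sec:moduli}

Take coordinates $[y_1:y_2:y_3]$ on $\P^2$ with $q=[0:0:1]$. Then $X\subset\P^2\times\P^1$ is the closure of the graph of $[y_1:y_2]$. Let $E\subset X$ be the exceptional curve.

\subsection{Complete quasimaps}

Let $G=G_{d,k}$ be the projective scheme of \emph{inclusions of linear series} $(\cL,D,V\subset W)$ on $C$ \cite{chz}. Here $\cL\in\Pic^d(C)$ and $D\in\Sym^k(C)$, the subspace $W\subset H^0(\cL)$ has dimension $3$, and $V\subset W\cap H^0(\cL(-D))$ has dimension $2$. Write $\cV\subset\cW$ for the tautological bundles.

For $p\in C$, there are two evaluation functionals, each defined up to scale:
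\[
e_p:W\to\cL|_p\cong\C,\qquad \bare_p:V\to\cL(-D)|_p\cong\C.
\]
The restriction of $e_p$ to $V$ is a multiple, possibly zero, of $\bare_p$. Let $B_W$ and $B_V$ be the base divisors of $W\subset H^0(\cL)$ and $V\subset H^0(\cL(-D))$. They are supported where $e_p=0$ and where $\bare_p=0$, respectively.

\begin{definition}[{\cite[\S2.4, \S2.7]{cl}}]
Let $Q^+=\P(\cO_{\P(\cV^2)}(-1)\oplus\cW)\to\P(\cV^2)\to G$. Its fiber over a point of $G$ consists of the tuples
\[
u=(\lambda,u_1,u_2,u_3)\in\C\times V\times V\times W,\qquad (u_1,u_2)\ne0,\quad(\lambda,u_3)\ne0,
\]
where $u\sim(s\lambda,tu_1,tu_2,stu_3)$ for $s,t\in\C^*$. Let $Z\subset Q^+$ be the locus where $u_1,u_2,u_3$ span a line. The space of \emph{complete quasimaps} is $\wtQ=\Bl_Z(Q^+)$.
\end{definition}

For $u\in\wtQ$, we also write $\lambda,u_j$ for the data of its image in $Q^+$.

Locally on $G$, choose a basis $w_1,w_2,w_3$ of $\cW$ such that $w_1,w_2$ span $\cV$. Up to exchanging $u_1$ with $u_2$ or $w_1$ with $w_2$, every point of $Q^+$ lies in the chart
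\begin{equation}\label{eq:chart}
u_1=w_1+tw_2,\qquad u_2=\alpha u_1+z_1w_2,\qquad u_3=\gamma u_1+z_2w_2+z_3w_3,
\end{equation}
with fiber coordinates $(t,\alpha,z_1)\in\A^3$ and $[\lambda:\gamma:z_2:z_3]\in\P^3$. In this chart, $Z$ is given by $z_1=z_2=z_3=0$.\footnote{The definition in \cite{cl} goes on to blow up the proper transforms of $z_1=0$ and $z_3=0$. These are Cartier divisors, so the space does not change.} Hence $\wtQ\to G$ is locally trivial. Its fiber is the smooth, irreducible, projective sixfold $F$ obtained by applying the same construction to the standard flag $\C^2\subset\C^3$.

Let $R\subset\wtQ$ be the open set where $\lambda\neq0$ and $u_1,u_2,u_3$ are independent. We call its points \emph{frames}. After setting $\lambda=1$, a frame $\sigma$ is a point of $G$ together with a basis $\sigma_1,\sigma_2,\sigma_3$ of $W$, up to a common scalar, such that $\sigma_1,\sigma_2$ span $V$. It defines a non-degenerate map $f_\sigma:C\to X$, given away from $B_V+B_W$ by
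\begin{equation}\label{eq:fsigma}
f_\sigma(p)=\big([e_p(\sigma_1):e_p(\sigma_2):e_p(\sigma_3)],\ [\bare_p(\sigma_1):\bare_p(\sigma_2)]\big).
\end{equation}
The common zero divisor of $\sigma_1,\sigma_2$, as sections of $\cL$, is $D+B_V$. Therefore
\begin{equation}\label{eq:twist}
f_\sigma^*\cO(\sH)=\cL(-B_W),\qquad f_\sigma^*E=D+B_V-B_W.
\end{equation}
The space $\cM^\circ$ of non-degenerate maps in class $\beta$ is the open subscheme of $R$ where $B_V=B_W=0$.

\subsection{Incidence loci}

Since the $\Lambda_i$ are general, it is enough to consider $\Lambda$ of the following three forms, each parametrized by an affine space. The subscheme $\Inc^+(p,\Lambda)\subset Q^+$ is defined by the equations on the right.
\begin{equation}\label{eq:inc}
\begin{array}{lll}
\text{point:}& x=[1:a:b], & \bare_p(u_2-au_1)=e_p(u_3-b\lambda u_1)=0;\\[2pt]
\text{class }\sH-\sE:& y_2=ay_1, & \bare_p(u_2-au_1)=0;\\[2pt]
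\text{class }\sH:& y_3=ay_1+by_2,\quad & e_p(u_3-a\lambda u_1-b\lambda u_2)=0.
\end{array}
\end{equation}

\begin{definition}[{\cite[\S2.6, \S2.7]{cl}}]
The \emph{incidence locus} $\Inc(p,\Lambda)\subset\wtQ$ is the proper transform of $\Inc^+(p,\Lambda)$, that is, the closure of $\Inc^+(p,\Lambda)-Z$.
\end{definition}

Its restriction to $\cM^\circ$ is the scheme-theoretic pre-image of $\Lambda$ under $f\mapsto f(p)$.

\subsection{A smooth ambient space}

To bound dimensions from below and to multiply cycle classes, we embed $\wtQ$ in a smooth variety. Fix an effective divisor $P\subset C$ of degree $\delta=2g+2$. Let $\whQ$ be the space of complete quasimaps in class $(d+\delta)\sH-k\sE$, and let $\whInc(p,\Lambda)$ denote its incidence loci.

\begin{lemma}\label{lem:ambient}
The space $\whQ$ is smooth, projective, and irreducible of dimension $N+3\delta$. It contains $\wtQ$ as a closed subscheme, cut out locally by $3\delta$ equations.
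\end{lemma}

\begin{proof}
In degree $d+\delta$, both $\cL$ and $\cL(-D)$ are non-special. Put $h=h^0(\cL)=d+\delta-g+1$. Choosing first $V\subset H^0(\cL(-D))$ and then $W/V\subset H^0(\cL)/V$ presents $G_{d+\delta,k}$ as a tower of Grassmannian bundles over $\Pic^{d+\delta}(C)\times\Sym^k(C)$, of dimension
\[
g+k+2(h-k-2)+(h-3)=N+3\delta-6.
\]
Twisting by $P$ identifies $G_{d,k}$ with the subscheme of $G_{d+\delta,k}$ on which the local basis elements $w_1,w_2\in H^0(\cL(-D))$ and $w_3\in H^0(\cL)$ vanish along $P$. These are $3\delta$ equations, and $\wtQ$ is the restriction of the $F$-bundle $\whQ$ to this subscheme.
\end{proof}

\begin{corollary}\label{cor:lower}
Suppose that no $p_i$ lies on $P$, and put
\[
J=\wtQ\cap\bigcap_{i=1}^n\whInc(p_i,\Lambda_i)\subset\whQ.
\]
Then $J$ contains $I$, the two schemes agree on $\cM^\circ$, and every component of $J$ has dimension at least $N-c$.
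\end{corollary}

\begin{proof}
Twisting by $P$ does not change $e_{p_i}$ or $\bare_{p_i}$, so the equations \eqref{eq:inc} on $\whQ$ restrict to those on $\wtQ$. This gives the first two claims. A dense open subset of $\whInc(p_i,\Lambda_i)$ is locally cut out by $\codim\Lambda_i$ equations, so its components have at most that codimension. The last claim now follows from Lemma \ref{lem:ambient} and (I).
\end{proof}

\section{Set-theoretic descriptions}\label{sec:set}

\subsection{The inverse matrix}

Identify $\wedge^2W$ with $W^\vee$, up to scale. For $u\in Q^+$, consider the linear map
\begin{equation}\label{eq:inverse}
A_u:\C^3\to W^\vee,\qquad (y_1,y_2,y_3)\mapsto y_1\,u_2\wedge u_3+y_2\,u_3\wedge u_1+y_3\,\lambda u_1\wedge u_2.
\end{equation}
When $u$ is a frame, Cramer's rule shows that $A_u$ is proportional to the inverse of the matrix $(\lambda u_1,\lambda u_2,u_3):W^\vee\to\C^3$.

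\begin{lemma}\label{lem:inverse}
The entries of $A_u$ generate the ideal of $Z$. Hence $u\mapsto[A_u]$ extends from $Q^+-Z$ to a morphism $\wtQ\to\P(\mathrm{Hom}(\C^3,\cW^\vee))$ over $G$.
\end{lemma}

\begin{proof}
In the chart \eqref{eq:chart}, the sections $u_1,w_2,w_3$ form a basis of $W$, and
\begin{gather*}
u_3\wedge u_1=z_2\,w_2\wedge u_1+z_3\,w_3\wedge u_1,\qquad
\lambda u_1\wedge u_2=\lambda z_1\,u_1\wedge w_2,\\
u_2\wedge u_3\equiv\gamma z_1\,w_2\wedge u_1\pmod{z_2,z_3}.
\end{gather*}
The entries thus generate the ideal $(\lambda z_1,\gamma z_1,z_2,z_3)$. This equals $(z_1,z_2,z_3)$, because $\lambda,\gamma,z_2,z_3$ have no common zero. The extension is obtained by dividing \eqref{eq:inverse} by a local equation of the exceptional divisor.
\end{proof}

From now on, $A_u$ denotes this extension. It is a \emph{non-zero} linear map, defined up to scale for every $u\in\wtQ$. Its construction involves only the flag $V\subset W$, and not the curve.

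We identify the point $x=[1:a:b]$ with the vector $(1,a,b)$, and write $x\in\A^2$.

\begin{definition}
Let $K(p,\Lambda)\subset\wtQ$ be the closed subset defined by \eqref{eq:inc} together with, when $\Lambda=x$ is a point, the equation
\begin{equation}\label{eq:backwards}
A_u(x)\wedge e_p=0\quad\text{in }\wedge^2W^\vee.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:K}
We have $\Inc(p,\Lambda)\subset K(p,\Lambda)$ as sets.
\end{lemma}

\begin{proof}
It suffices to check \eqref{eq:backwards} on $\Inc^+(p,x)-Z$, and we may assume $e_p\ne0$. There, \eqref{eq:inverse} gives
\[
A_u(x)=(u_2-au_1)\wedge(u_3-b\lambda u_1).
\]
Both factors lie in $\ker(e_p)$ by \eqref{eq:inc}, and the line $\wedge^2\ker(e_p)\subset\wedge^2W\cong W^\vee$ is spanned by $e_p$.
\end{proof}

\subsection{Points of indeterminacy}

\begin{definition}
A complete quasimap $u$ is \emph{indeterminate} at $p\in C$ if $u\in K(p,x)$ for all $x\in\A^2$.
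\end{definition}

\begin{lemma}\label{lem:indeterminate}
Suppose that $u$ is indeterminate at $p$. Then $\bare_p(u_1)=\bare_p(u_2)=e_p(u_3)=0$. In particular, $u$ is indeterminate at only finitely many points. If moreover $p\notin B_V+B_W$, then
\[
\C e_p=\im(A_u)\subset W^\vee\qquad\text{and}\qquad \C\bare_p=\langle u_1,u_2\rangle^\perp\subset V^\vee.
\]
\end{lemma}

\begin{proof}
The first claim follows by varying $a,b$ in the first line of \eqref{eq:inc}, and finiteness follows because $(u_1,u_2)\ne0$. Suppose now that $e_p$ and $\bare_p$ are non-zero. The vectors $(1,a,b)$ span $\C^3$, so \eqref{eq:backwards} gives $\im(A_u)\subset\C e_p$, with equality because $A_u\ne0$. Finally, $\langle u_1,u_2\rangle^\perp$ contains $\bare_p$ and has dimension at most $1$.
\end{proof}

Away from these points, incidence imposes the expected number of conditions on $(p,\Lambda)$.

\begin{lemma}\label{lem:conditions}
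Fix $u\in\wtQ$, and let $\Lambda$ vary in one of the three families of \eqref{eq:inc}. The pairs $(p,\Lambda)$ with $u\in K(p,\Lambda)$ have codimension at least $1$ among all pairs. If $\Lambda$ is a point, then those for which $u$ is not indeterminate at $p$ have codimension at least $2$.
\end{lemma}

\begin{proof}
For a general line $\Lambda$ of either class, the section appearing in \eqref{eq:inc} is non-zero, so it does not vanish at a general $p$.

Suppose that $\Lambda=x$ is a point. By \eqref{eq:inc}, the vector $(\lambda e_p(u_1),\lambda e_p(u_2),e_p(u_3))$ is a multiple of $x$. For all but finitely many $p$, this vector is non-zero, and so determines $x$. For each remaining $p$, either $u$ is indeterminate at $p$, or $x$ lies in a proper closed subset of $\A^2$. Both claims follow.
\end{proof}

\section{Transversality}\label{sec:transversality}

It remains to bound the locus of complete quasimaps with many points of indeterminacy. We prove the Brill-Noether statement in \S\ref{sec:BN}, deduce the bound in \S\ref{sec:count}, and conclude in \S\ref{sec:proof}.

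\subsection{Curves on blow-ups of $\P^2$}\label{sec:BN}

Fix a family $\cC\to U$ of smooth, projective curves of genus $g$ over a smooth, irreducible base, whose Kodaira-Spencer map is everywhere bijective. A general curve is a fiber of this family, after shrinking $U$ finitely many times. For a non-constant map $f:C\to Y$ to a smooth variety, let $\cN_f$ be the cokernel of $df:T_C\to f^*T_Y$ modulo its torsion.

\begin{lemma}\label{lem:normal}
Let $Y$ be a smooth, projective variety, and fix a bound on the degree. If $C$ is general, then every non-constant map $f:C\to Y$ within this bound satisfies $H^1(f^*T_Y)\cong H^1(\cN_f)$. In particular, if $Y=\P^1$, then $H^1(f^*\cO(2))=0$.
\end{lemma}

\begin{proof}
The maps in question, from all fibers of $\cC\to U$, form a scheme of finite type. Partition it into finitely many smooth, locally closed subvarieties. By generic smoothness, we may shrink $U$ so that each is smooth over $U$. Then every $f$ extends over every first-order deformation of its domain, so $H^1(T_C)\to H^1(f^*T_Y)$ is zero by (D). The cokernel of this map is $H^1(\cN_f)$, since torsion sheaves have no $H^1$. If $Y=\P^1$, then $\cN_f=0$.
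\end{proof}

\begin{proposition}\label{prop:petri}
Fix $d$, and let $C$ be a general curve. Let $S$ be either $X$ or the blow-up of $X$ at any point $y$. If the composition of $f:C\to S$ with $S\to\P^2$ is non-degenerate of degree at most $d$, then $H^1(f^*T_S)=0$.
\end{proposition}

\begin{proof}
The stabilizer of $q$ in $\mathrm{PGL}_3$ has two orbits on $X$. There are thus only three surfaces to consider, and we fix one. On it, $f$ lies in one of finitely many classes, as its multiplicities at $q$ and $y$ are between $0$ and $d$. By Lemma \ref{lem:normal}, we must show that the line bundle $\cN_f$ is non-special. This holds as soon as $h^0(\cN_f)>g$.

Factor $f$ as $C\xrightarrow{\rho}\Gamma\xrightarrow{h}S$, where $\Gamma$ is the normalization of the image. Then $\cN_f=\rho^*\cN_h$, since these are torsion-free quotients of $f^*T_S$ which agree generically. We claim that
\begin{equation}\label{eq:three}
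h^0(\Gamma,\cN_h)\ge3.
\end{equation}
Choose a line $\ell\subset\P^2$ through $q$, whose proper transform in $X$ contains $y$ if $S\ne X$. The translations and dilations of the affine plane $\P^2-\ell$ form a group of dimension $3$. It fixes $\ell$ pointwise, so it acts on $X$ fixing the proper transform of $\ell$ pointwise, and hence acts on $S$. The integral curves of a non-zero vector field in its Lie algebra are lines, so no such field is everywhere tangent to $f(C)$. The Lie algebra therefore injects into $H^0(\cN_h)$, which proves \eqref{eq:three}.

If $g\le1$, then \eqref{eq:three} gives $h^0(\cN_f)>g$. If $\Gamma\cong\P^1$, then \eqref{eq:three} gives an inclusion $\rho^*\cO(2)\subset\cN_f$, and $\rho^*\cO(2)$ is non-special by Lemma \ref{lem:normal}.

We may thus assume that $g\ge2$ and that $\Gamma$ has genus $g'\ge1$. Covers of degree $e\ge2$ of curves of genus $g'$ have at most $2g-2-e(2g'-2)$ branch points, so they depend on at most
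\[
(3g'-3)+2g-2-e(2g'-2)\le 2g-2<3g-3
\]
moduli. After shrinking $U$, every $f$ with $H^1(\cN_f)\neq0$ is therefore birational onto its image.

Suppose that the locus of such $f$ dominates $U$. Then it contains a smooth, irreducible subvariety $T$ which is quasi-finite over $U$, of dimension $3g-3\ge g+1$. The image of $f_t$ determines its domain $C_t$, so each curve in $S$ occurs as the image for only finitely many $t\in T$. A positive-dimensional family with this property sweeps out $S$, and its members through a general point form a family of dimension one less. Repeating this $g+1$ times shows that the evaluation map
\[
\cC_T\times_T\cdots\times_T\cC_T\to S^{g+1}
\]
is dominant. Its differential is then surjective at some point $(t,p_0,\ldots,p_g)$. The composition of this differential with the projection to $\bigoplus_i\cN_{f_t}|_{p_i}$ factors through $H^0(\cN_{f_t})$, by sending a tangent vector of $T$ to the normal vector field it induces. Hence $h^0(\cN_{f_t})\ge g+1$, so $\cN_{f_t}$ is non-special, a contradiction.
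\end{proof}

\subsection{Counting points of indeterminacy}\label{sec:count}

From now on, $C$ is general in the sense of Proposition \ref{prop:petri}. For a frame $\sigma\in R$ and a point $y\in X$, put
\[
\nu_y(\sigma)=\deg B_V+\deg B_W+\#f_\sigma^{-1}(y).
\]

\begin{lemma}\label{lem:frames}
For every $y\in X$ and $m\ge0$, the frames with $\nu_y(\sigma)\ge m$ form a locus of dimension at most $N-m$.
\end{lemma}

\begin{proof}
Lift $f_\sigma$ to $\widetilde f:C\to S=\Bl_y(X)$, and let $j\ge\#f_\sigma^{-1}(y)$ be its intersection number with the new exceptional curve. Fix one of the finitely many possible values of $(b_V,b_W,j)$, where $b_V=\deg B_V$ and $b_W=\deg B_W$. By \eqref{eq:twist}, Proposition \ref{prop:petri}, and (D), the map $\widetilde f$ varies in a space of dimension
\[
3(d-b_W)-(k+b_V-b_W)-j-2g+2=N-b_V-2b_W-j.
\]
The divisor $B_W$ adds at most $b_W$ parameters. There are then finitely many choices for $D$, because $D\le f_\sigma^*E+B_W$. These data determine $\sigma$: we have $\cL=f_\sigma^*\cO(\sH)(B_W)$, and $\sigma_1,\sigma_2,\sigma_3$ are the pullbacks of $y_1,y_2,y_3$ multiplied by an equation of $B_W$. In total, there are at most $N-b_V-b_W-j\le N-m$ parameters.
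\end{proof}

\begin{proposition}\label{prop:key}
For $m\ge0$, let $\Delta_m\subset\wtQ-\cM^\circ$ be the locus of $u$ which are indeterminate at exactly $m$ points. Then $\dim\Delta_m\le N-m-1$.
\end{proposition}

\begin{proof}
Suppose first that $u\in\Delta_m$ is a frame. By Lemma \ref{lem:indeterminate}, each point of indeterminacy lies on both $B_V$ and $B_W$. Also, $B_V+B_W\ne0$, as $u\notin\cM^\circ$. For any $y$, we thus have $\nu_y(u)\ge\max(2m,1)\ge m+1$, and Lemma \ref{lem:frames} gives the bound for $\Delta_m\cap R$.

For the rest of $\Delta_m$, note that a frame $\sigma$ identifies $V\subset W$ with the standard flag up to scale, and hence identifies the corresponding fiber of $\wtQ\to G$ with $F$. This gives a surjection
\[
\mu:R\times F\cong R\times_G\wtQ\to\wtQ,
\]
all of whose fibers have dimension $6$. The pre-image of $\wtQ-R$ is $R\times\partial F$, where $\partial F\subset F$ is the complement of the frames and has dimension $5$.

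Fix $\phi\in\partial F$. Suppose that $\mu(\sigma,\phi)$ is indeterminate at a point $p\notin B_V+B_W$. By \eqref{eq:fsigma} and Lemma \ref{lem:indeterminate},
\[
f_\sigma(p)=\big(\im(A_\phi),\ \langle\phi_1,\phi_2\rangle^\perp\big)\in X\subset\P^2\times\P^1.
\]
The right hand side is a point $y$ which depends only on $\phi$, and not on $\sigma$ or $p$. (If no such $\sigma$ and $p$ exist, take any $y\in X$.) Consequently, $\mu(\sigma,\phi)\in\Delta_m$ implies $\nu_y(\sigma)\ge m$. By Lemma \ref{lem:frames}, these $\sigma$ form a locus of dimension at most $N-m$. Letting $\phi$ vary, we get
\[
\dim(\Delta_m-R)\le (N-m)+5-6.\qedhere
\]
\end{proof}

\begin{remark}
The blow-up is needed only for equation \eqref{eq:backwards}. Without that equation, a point of $Z$ spanned by $v\in H^0(\cL(-D))$ would be indeterminate at every zero of $v$, although $Z$ has codimension only $3$. This is the excess intersection of \cite[Example 2.6.4]{cl}.
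\end{remark}

\subsection{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Pi$ be the irreducible variety of tuples $(p_i,\Lambda_i)_{i=1}^n$, with the $p_i$ distinct and each $\Lambda_i$ in the appropriate family of \eqref{eq:inc}. Let
\[
\cK\subset(\wtQ-\cM^\circ)\times\Pi
\]
be the closed subset where $u\in K(p_i,\Lambda_i)$ for all $i$.

Fix $u\in\Delta_m$. By Lemma \ref{lem:conditions}, the index $i$ imposes at least $\codim\Lambda_i$ conditions on $(p_i,\Lambda_i)$, unless $\Lambda_i$ is a point and $u$ is indeterminate at $p_i$, in which case it imposes one fewer. Because the $p_i$ are distinct, this exception occurs for at most $m$ indices. The fiber of $\cK$ over $u$ therefore has codimension at least $c-m$ in $\Pi$. By Proposition \ref{prop:key},
\[
\dim\cK\le\max_m\big((N-m-1)+\dim\Pi-(c-m)\big)=\dim\Pi+N-c-1.
\]
For a general point of $\Pi$, it follows that $\bigcap_iK(p_i,\Lambda_i)-\cM^\circ$ has dimension less than $N-c$.

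Let $J\supset I$ be as in Corollary \ref{cor:lower}. Lemma \ref{lem:K}, applied on $\whQ$, gives $J\subset\bigcap_iK(p_i,\Lambda_i)$. Every component of $J$ has dimension at least $N-c$, so it must meet $\cM^\circ$. Thus $J\cap\cM^\circ=I\cap\cM^\circ$ is dense in $J$, and hence in $I$.

Finally, $\cM^\circ$ is smooth of dimension $N$, by Proposition \ref{prop:petri} for $S=X$ and (D). Each $\Lambda_i\subset X$ is the pre-image of a general linear space in $\P^2$ or $\P^1$. By (K), the scheme $I\cap\cM^\circ$ is smooth and pure of dimension $N-c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tev}]
By Theorem \ref{thm:main} in degree $d+\delta$, the locus $\whInc(p,x)\subset\whQ$ is pure of codimension $2$ for general $(p,x)$. By generic flatness, its class $\theta\in H^4(\whQ)$ does not depend on the general pair $(p,x)$. The preceding proof shows that, for any number $n$ of general point conditions, $J$ is a generically reduced intersection of the expected dimension in $\whQ$, with the same support as $I$. By (I), we obtain
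\[
\theta^n\cap[\wtQ]=[I].
\]
The case $n=1$ shows that $\theta|_{\wtQ}$ represents $[\Inc(p,x)]$.\footnote{Any other class $\theta'\in H^4(\wtQ)$ with $\theta'\cap[\wtQ]=[\Inc(p,x)]$ gives the same integral, because $\theta'-\theta$ divides $(\theta')^n-\theta^n$.}

If $N=2n$, then $I$ is a finite, reduced subscheme of $\cM^\circ$. So $\int_{\wtQ}[\Inc(p,x)]^n$ is the number of non-degenerate maps in class $\beta$ with $f(p_i)=x_i$ for all $i$. If $n\ge3$, then the $x_i$ are not collinear, and every map satisfying these conditions is non-degenerate. Hence $I$ is the entire general fiber of $\tau$, and its cardinality is $\Tev^X_{g,n,\beta}$.
\end{proof}

\begin{thebibliography}{CHZ19}

\bibitem[AC81]{ac}
E.~Arbarello and M.~Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. \textbf{56} (1981), 1--38.

\bibitem[CL25a]{cl_surfaces}
A.~Cela and C.~Lian, \emph{A Brill-Noether theorem for (toric) surfaces}, arXiv:2503.18905.

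\bibitem[CL25b]{cl}
A.~Cela and C.~Lian, \emph{Complete quasimaps to $\Bl_{\P^s}(\P^r)$}, arXiv:2505.14672.

\bibitem[CL26]{cl_existence}
A.~Cela and C.~Lian, \emph{Brill-Noether existence with secants}, arXiv:2609.26713.

\bibitem[CPS22]{cps}
A.~Cela, R.~Pandharipande, and J.~Schmitt, \emph{Tevelev degrees and Hurwitz moduli spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022), 479--510.

\bibitem[CHZ19]{chz}
E.~Cotterill, X.~He, and N.~Zhang, \emph{Secant planes of a general curve via degenerations}, arXiv:1901.06430.

\bibitem[Far08]{farkas}
G.~Farkas, \emph{Higher ramification and varieties of secant divisors on the generic curve}, J. Lond. Math. Soc. \textbf{78} (2008), 418--440.

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Kle74]{kleiman}
S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

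\bibitem[Lia23]{lian}
C.~Lian, \emph{Degenerations of complete collineations and geometric Tevelev degrees of $\P^r$}, arXiv:2308.00046.

\bibitem[Ser06]{sernesi}
E.~Sernesi, \emph{Deformations of algebraic schemes}, Grundlehren Math. Wiss. 334, Springer, 2006.

\bibitem[Tha99]{thaddeus}
M.~Thaddeus, \emph{Complete collineations revisited}, Math. Ann. \textbf{315} (1999), 469--495.

\bibitem[Vai84]{vainsencher}
I.~Vainsencher, \emph{Complete collineations and blowing up determinantal ideals}, Math. Ann. \textbf{267} (1984), 417--432.

\end{thebibliography}

\end{document}
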